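\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}

\title[A short proof of sharp restriction estimates]{A short proof of sharp restriction estimates for some degenerate quadratic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Miao and Pang proved essentially sharp Fourier restriction estimates for a family of higher codimensional surfaces built from quadratic monomials. We give a short, elementary proof of their theorem. All of their surfaces lie in a class defined by a lower bound on one Jacobian minor, and this class is stable under anisotropic rescaling. One broad--narrow step and Plancherel's theorem then give an estimate that is uniform over the class. No graph theory, decoupling, epsilon removal or earlier restriction theorem is needed.
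\end{abstract}

\maketitle

\section{Introduction}

Let $\bQ=(Q_1,\dots,Q_n)$ be a tuple of real quadratic forms on $\R^d$. The extension operator of its graph over the unit cube is
\[
E^{\bQ}f(x,y):=\int_{[0,1]^d}e^{2\pi i(x\cdot\xi+y\cdot\bQ(\xi))}f(\xi)\dd\xi,\qquad (x,y)\in\R^d\times\R^n.
\]
The restriction problem asks for which $1\le p,q\le\infty$ one has
\begin{equation}\label{aim}
\|E^{\bQ}f\|_{L^q(\R^{d+n})}\le C\|f\|_{L^p([0,1]^d)}.
\end{equation}

For the parabola, the answer is due to Fefferman \cite{Fef} and Zygmund \cite{Zyg}. In codimension $n\ge2$, sharp results are available only for special families. Christ \cite{Chr} treated nondegenerate surfaces with $d=n=2$, and Bak--Lee \cite{BL} treated the maximal codimension $n=d(d+1)/2$. Guo--Oh \cite{GO} studied the case $(d,n)=(3,2)$ with the broad--narrow method of Bourgain--Guth \cite{BG}, and Duncan--Vargas \cite{DV} recently obtained essentially sharp $L^4$ estimates for several of those surfaces.

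Our subject is the main theorem of Cao--Miao--Pang \cite{CMP}, which allows arbitrary codimension. Write $\nabla\bQ=(\partial_jQ_i)$ for the $n\times d$ Jacobian matrix. The hypothesis in \cite{CMP} concerns the determinant $J_{\bQ}(\xi;i_1,\dots,i_{d-n})$ of the square matrix formed by adding the coordinate vectors $e_{i_1},\dots,e_{i_{d-n}}$ to $\nabla\bQ$ as extra rows. For distinct indices this is, up to sign, the minor of $\nabla\bQ$ that omits the columns $i_1,\dots,i_{d-n}$, and otherwise it is zero. We therefore state the hypothesis in terms of minors.

\begin{theorem}[{\cite[Theorem 1.1]{CMP}}]\label{main}
Let $\tilde\bQ(\xi)=(\xi_{\lambda_1}\xi_{\lambda_2},\dots,\xi_{\lambda_{2n-1}}\xi_{\lambda_{2n}})$ on $\R^d$, and suppose that some $n\times n$ minor of $\nabla\tilde\bQ$ is not identically zero. Put $w_j=\#\{m:\lambda_m=j\}$ and $w=\max_jw_j$, and assume $w\neq1$. Let $\bQ=\tilde\bQ+(0,\dots,0,P)$, where either
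\begin{enumerate}
\item[(1)] $P\equiv0$, or
\item[(2)] $n\ge2$ and $P$ is a nonzero quadratic form in variables that do not occur in $\tilde\bQ$.
\end{enumerate}
Then \eqref{aim} holds for
\begin{equation}\label{range}
q>w+2,\qquad \frac1p+\frac{w+1}{q}<1.
\end{equation}
In Case {\rm(1)}, and in Case {\rm(2)} when $w_{\lambda_{2n-1}},w_{\lambda_{2n}}<w$, this range is sharp up to the endpoints: \eqref{aim} implies $q\ge w+2$ and $1/p+(w+1)/q\le1$.
\end{theorem}

The proof in \cite{CMP} first analyzes the Jacobian through a graph attached to $\tilde\bQ$. It then iterates a broad--narrow decomposition through many scales and proves bilinear estimates that are uniform in those scales. Case (2) is split into subcases, which call on decoupling and on restriction estimates for hyperbolic paraboloids. An epsilon removal lemma gives the global estimate.

The main obstacle identified in \cite{CMP} is that rescaling a slab may change the surface. Consider $\bQ=(\xi_1^2,\xi_1\xi_2+\xi_3^2)$. If we replace $\xi_1$ by $\delta\xi_1$ and renormalize the components, we obtain $(\xi_1^2,\xi_1\xi_2+\delta^{-1}\xi_3^2)$. One coefficient has become large, but the minor in the first two columns is unchanged. The bilinear estimate needs only a lower bound on that minor, and no upper bound on the coefficients. So we let the surface change, and estimate at once all surfaces that satisfy such a lower bound.

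\begin{definition}\label{class}
For $d\ge n$, the \emph{logarithmic Jacobian} of $\bQ$ is
\[
\Delta_{\bQ}(u):=\det\big(u_j\,\partial_jQ_i(u)\big)_{1\le i,j\le n},\qquad u\in\R^d.
\]
For real $w\ge2$, let $\cC_w$ be the set of $n$-tuples of quadratic forms on $\R^d$ such that
\begin{equation}\label{lower}
|\Delta_{\bQ}(u)|\ge|u_1\cdots u_d|^w\qquad\text{for all }u\in[-1,1]^d.
\end{equation}
\end{definition}

\begin{theorem}\label{uniform}
If $w\ge2$ and $\bQ\in\cC_w$, then \eqref{aim} holds in the range \eqref{range}, with a constant depending only on $d,n,p,q,w$.
\end{theorem}

Both cases of Theorem \ref{main} follow from this by a one-line determinant identity. The only analytic tools in the proof are Plancherel's theorem, the H\"older and Hausdorff--Young inequalities, and Riesz--Thorin interpolation.

\begin{remark}
The closest earlier argument is \cite[Section 5]{GO}. It treats the surface $(\xi_1\xi_2,\xi_1\xi_3)$, which is invariant under rescaling, by one broad--narrow step, an $L^4$ bilinear estimate and a rescaling of slabs. We follow that scheme. The $L^4$ method goes back to \cite{Fef,Zyg}, and it is used with Jacobian minors in \cite{GO,CMP,DV}. Separation in several coordinates at once appears in \cite{Lee,Var} for the hyperbolic paraboloid and in \cite{CMP} for the present surfaces. For a broad--narrow decomposition into coordinate strips, see also \cite[Proposition 4.11]{DW}. Bounding the worst constant over a stable family is a familiar device \cite{Dru,Gut}. What we add is the family $\cC_w$ and its two properties in Section \ref{sec2}, which make a single step sufficient.
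\end{remark}

\noindent\textbf{Outline of the paper.} Section \ref{sec2} establishes the two properties of $\Delta_{\bQ}$. Section \ref{sec3} contains the broad--narrow inequality and the estimates for its two terms. Theorems \ref{uniform} and \ref{main} are proved in Section \ref{sec4}. Section \ref{sec5} gives further applications.

\medskip

\noindent\textbf{Notation.} We write $e(t)=e^{2\pi it}$ and $f_B=f\chi_B$, and $|B|$ is the Lebesgue measure of $B$. Functions on the unit cube are extended by zero, and we identify the cube with $[0,1)^d$. Boxes have sides parallel to the axes. We abbreviate $E^{\bQ}$ to $E$ when $\bQ$ is fixed. Since $\bQ$ is quadratic,
\begin{equation}\label{taylor}
\bQ(b+\xi)=\bQ(b)+\nabla\bQ(b)\,\xi+\bQ(\xi)\qquad(b,\xi\in\R^d).
\end{equation}

\section{Properties of the logarithmic Jacobian}\label{sec2}

The first property is that $\cC_w$ contains the surfaces of interest. It rests on the standard relation between the Jacobian matrix of a system of monomials and its matrix of exponents (compare \cite{Sim}).

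\begin{lemma}\label{monomial}
Let $\bQ$ and $w$ be as in Theorem {\rm\ref{main}}. After renumbering the variables, $\bQ\in\cC_w$.
\end{lemma}

\begin{proof}
The positive integer $w$ is not $1$, so $w\ge2$. Renumber so that the minor of $\nabla\tilde\bQ$ in the first $n$ columns is not identically zero. Then $\Delta_{\tilde\bQ}\not\equiv0$, and each of $\xi_1,\dots,\xi_n$ occurs in $\tilde\bQ$. Hence $P$ does not depend on these variables, and $\Delta_{\bQ}=\Delta_{\tilde\bQ}$.

Write $\tilde Q_i(u)=\prod_ju_j^{a_{ij}}$. Then $u_j\partial_j\tilde Q_i=a_{ij}\tilde Q_i$. Taking the factor $\tilde Q_i$ out of the $i$th row gives
\[
\Delta_{\bQ}(u)=\det(a_{ij})_{1\le i,j\le n}\,\prod_{i=1}^n\tilde Q_i(u)=\det(a_{ij})_{1\le i,j\le n}\,\prod_{j=1}^du_j^{w_j}.
\]
The last determinant is a nonzero integer, and $w_j\le w$ for all $j$. This proves \eqref{lower}.
\end{proof}

The second property is stability under rescaling.

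\begin{lemma}\label{stable}
Let $\bQ\in\cC_w$, let $D$ be a diagonal matrix with diagonal entries in $(0,1]$, and put $\rho=(\det D)^{w/n}$. Then $\bQ'(\xi):=\rho^{-1}\bQ(D\xi)$ belongs to $\cC_w$.
\end{lemma}

\begin{proof}
By the chain rule, $\Delta_{\bQ'}(u)=\rho^{-n}\Delta_{\bQ}(Du)$. If $u\in[-1,1]^d$, then $Du\in[-1,1]^d$, so
\[
|\Delta_{\bQ'}(u)|\ge\rho^{-n}(\det D)^w|u_1\cdots u_d|^w=|u_1\cdots u_d|^w.\qedhere
\]
\end{proof}

\section{Broad--narrow analysis and rescaling}\label{sec3}

Throughout this section we fix $w\ge2$ and $w+2<q<\infty$. In particular, $q>4$.

\subsection{Broad--narrow analysis}

Let $K\ge4$ be an integer. Partition $[0,1)$ into $K$ half-open intervals $I$ of length $1/K$, and let $I^*$ be the union of $I$ with its neighbors. The products $\tau=I_1\times\dots\times I_d$ partition the unit cube. We call $\tau$ and $\tau'=I_1'\times\dots\times I_d'$ \emph{transverse}, and write $\tau\pitchfork\tau'$, if $I_j'\cap I_j^*=\varnothing$ for every $j$.

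Let $\cB$ be the family of boxes $L_1\times\dots\times L_d$, other than the unit cube itself, in which each $L_j$ is either $[0,1)$ or one of the intervals $I^*$. A number lies in at most three of the $I^*$. Therefore
\begin{equation}\label{boxes}
|B|\le 3/K\quad\text{for all }B\in\cB,\qquad\text{and}\qquad\sum_{B\in\cB}\chi_B\le4^d.
\end{equation}

\begin{lemma}\label{bn}
For every $\bQ$ and every $f\in L^1$, we have pointwise on $\R^{d+n}$
\[
|Ef|\le\sum_{(\tau,\tau'):\,\tau\pitchfork\tau'}|Ef_\tau\,Ef_{\tau'}|^{1/2}+2^d\max_{B\in\cB}|Ef_B|.
\]
\end{lemma}

\begin{proof}
Fix a point $z\in\R^{d+n}$, and choose $\tau=I_1\times\dots\times I_d$ for which $|Ef_\tau(z)|$ is largest. For nonempty $T\subset\{1,\dots,d\}$, let $B_T\in\cB$ be the box defined by $\xi_j\in I_j^*$ for all $j\in T$. On the unit cube,
\[
\sum_{\tau':\,\tau\pitchfork\tau'}\chi_{\tau'}(\xi)=\prod_{j=1}^d\big(1-\chi_{I_j^*}(\xi_j)\big)=1+\sum_{T\ne\varnothing}(-1)^{\#T}\chi_{B_T}(\xi).
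\]
Multiplying by $f$ and applying $E$, we get
\[
|Ef(z)|\le\sum_{\tau':\,\tau\pitchfork\tau'}|Ef_{\tau'}(z)|+\sum_{T\neq\varnothing}|Ef_{B_T}(z)|.
\]
By the choice of $\tau$, we have $|Ef_{\tau'}(z)|\le|Ef_\tau(z)\,Ef_{\tau'}(z)|^{1/2}$, and the lemma follows.
\end{proof}

\subsection{A bilinear estimate}

For the broad term, any dependence on $K$ is acceptable, provided that the bound is uniform over $\cC_w$.

\begin{lemma}\label{bilinear}
If $\bQ\in\cC_w$ and $\tau\pitchfork\tau'$, then
\[
\big\||Ef_\tau\,Ef_{\tau'}|^{1/2}\big\|_{L^q(\R^{d+n})}\le K^{dw/4}\|f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The function on the left is bounded by $\|f\|_{L^1}\le\|f\|_{L^2}$. Since $q>4$, it suffices to prove the inequality with $L^4$ in place of $L^q$. Put $h_u(\xi)=f_\tau(u+\xi)\overline{f_{\tau'}(\xi)}$. By \eqref{taylor},
\[
Ef_\tau\,\overline{Ef_{\tau'}}\,(x,y)=\int e\big(x\cdot u+y\cdot\bQ(u)\big)H_u(y)\dd u,
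\qquad
H_u(y):=\int e\big(y\cdot\nabla\bQ(u)\xi\big)h_u(\xi)\dd\xi.
\]
Plancherel's theorem in $x$ gives
\begin{equation}\label{planch}
\int_{\R^{d+n}}|Ef_\tau\,Ef_{\tau'}|^2=\int_{\R^d}\int_{\R^n}|H_u(y)|^2\dd y\dd u.
\end{equation}

Fix $u$ with $h_u\not\equiv0$. By transversality, $1/K\le|u_j|\le1$ for every $j$. Let $M$ be the matrix formed by the first $n$ columns of $\nabla\bQ(u)$. By \eqref{lower},
\[
|\det M|\ge|u_1\cdots u_n\det M|=|\Delta_{\bQ}(u)|\ge K^{-dw}.
\]
Write $\xi=(\xi',\xi'')\in\R^n\times\R^{d-n}$; the variable $\xi''$ is absent if $d=n$. Apply Cauchy--Schwarz in $\xi''\in[0,1]^{d-n}$, substitute $v=M^Ty$, and use Plancherel's theorem in $\xi'$:
\[
\int_{\R^n}|H_u(y)|^2\dd y
\le\iint\Big|\int e(M^Ty\cdot\xi')\,h_u(\xi',\xi'')\dd\xi'\Big|^2\dd y\dd\xi''
=\frac{\|h_u\|_{L^2}^2}{|\det M|}.
\]
Since $\int\|h_u\|_{L^2}^2\dd u=\|f_\tau\|_{L^2}^2\|f_{\tau'}\|_{L^2}^2$, the quantity \eqref{planch} is at most $K^{dw}\|f\|_{L^2}^4$.
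\end{proof}

\subsection{Rescaling}

For $R\ge1$, let $\Omega_R=\R^d\times[-R,R]^n$, and define
\[
A_R:=\sup\big\{\|E^{\bQ}f\|_{L^q(\Omega_R)}:\ \bQ\in\cC_w,\ \|f\|_{L^q}\le1\big\}.
\]
For each fixed $y$, the Hausdorff--Young inequality gives $\|E^{\bQ}f(\cdot,y)\|_{L^q(\R^d)}\le\|f\|_{L^{q'}}\le\|f\|_{L^q}$, whatever $\bQ$ is. Hence
\begin{equation}\label{finite}
A_R\le(2R)^{n/q}<\infty.
\end{equation}

\begin{lemma}\label{rescale}
Let $\sigma=1-(w+2)/q>0$. For every $\bQ\in\cC_w$ and every box $B\subset[0,1)^d$,
\[
\|E^{\bQ}f_B\|_{L^q(\Omega_R)}\le|B|^{\sigma}A_R\|f_B\|_{L^q}.
\]
\end{lemma}

\begin{proof}
Write $B=b+D[0,1)^d$ with $D$ diagonal, so that $\det D=|B|$. Let $\rho\le1$ and $\bQ'\in\cC_w$ be as in Lemma \ref{stable}, and put $g(\xi)=f_B(b+D\xi)$. By \eqref{taylor},
\[
|E^{\bQ}f_B(x,y)|=|B|\,\big|E^{\bQ'}g\big(D(x+\nabla\bQ(b)^Ty),\,\rho y\big)\big|.
\]
The linear map $(x,y)\mapsto(D(x+\nabla\bQ(b)^Ty),\rho y)$ sends $\Omega_R$ into itself, and its determinant is $|B|\rho^n=|B|^{w+1}$. The norm to be estimated is therefore at most $|B|^{1-(w+1)/q}A_R\|g\|_{L^q}$. Finally, $\|g\|_{L^q}=|B|^{-1/q}\|f_B\|_{L^q}$.
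\end{proof}

\section{The proof of Theorems \ref{main} and \ref{uniform}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{uniform}]
The case $q=\infty$ is trivial, so let $w+2<q<\infty$. We first take $p=q$. Let $\bQ\in\cC_w$ and $\|f\|_{L^q}\le1$, so that also $\|f\|_{L^2}\le1$. Take the $L^q(\Omega_R)$ norm in Lemma \ref{bn}, and bound the maximum by an $\ell^q$ sum. There are at most $K^{2d}$ transverse pairs, so Lemmas \ref{bilinear} and \ref{rescale} and \eqref{boxes} give
\begin{align*}
\|Ef\|_{L^q(\Omega_R)}
&\le K^{2d+dw/4}+2^d(3/K)^\sigma A_R\Big(\sum_{B\in\cB}\|f_B\|_{L^q}^q\Big)^{1/q}\\
&\le K^{2d+dw/4}+4^d(3/K)^\sigma A_R.
\end{align*}
Choose $K=K(d,q,w)$ with $4^d(3/K)^\sigma\le1/2$. Taking the supremum over $\bQ$ and $f$, we obtain
\[
A_R\le K^{2d+dw/4}+\tfrac12A_R.
\]
By \eqref{finite} we may subtract the last term, so $A_R\le2K^{2d+dw/4}$. Letting $R\to\infty$ proves \eqref{aim} for $p=q$.

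The case $p>q$ follows from H\"older's inequality. If $p<q$, put $r=q(1-1/p)+1$ and $\theta=r/q$. By \eqref{range} we have $w+2<r<q$. Also $1/q=\theta/r$ and $1/p=(1-\theta)+\theta/r$. Thus \eqref{aim} follows by interpolating between the $L^r\to L^r$ bound just proved and the trivial $L^1\to L^\infty$ bound.
\end{proof}

For sharpness we use the usual Knapp and random sign examples, as in \cite[Section 3]{GO} and \cite[Section 4]{CMP}.

\begin{lemma}\label{necessary}
Suppose that each $Q_i$ is divisible by $\xi_1^{a_i}$, where the $a_i$ are nonnegative integers with sum $w\ge1$. If \eqref{aim} holds, then $1/p+(w+1)/q\le1$ and $q\ge w+2$.
\end{lemma}

\begin{proof}
We may assume $q<\infty$. Implicit constants below do not depend on the large integer $K$. Let $W_k=[k/K,(k+1)/K)\times[0,1)^{d-1}$ for $0\le k<K$. If $c>0$ is small in terms of $\bQ$, then $|x\cdot\xi+y\cdot\bQ(\xi)|\le1/6$ whenever $\xi\in W_0$ and
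\[
|x_1|\le cK,\qquad |x_j|\le c\quad(2\le j\le d),\qquad |y_i|\le cK^{a_i}\quad(1\le i\le n).
\]
So $|E\chi_{W_0}|\ge1/(2K)$ on a set of measure $\gtrsim K^{w+1}$. By \eqref{taylor}, $|E\chi_{W_k}|$ is the composition of $|E\chi_{W_0}|$ with a shear of determinant $1$. Hence
\[
\|E\chi_{W_k}\|_{L^q}^q\gtrsim K^{w+1-q}\qquad(0\le k<K).
\]
Since $\|\chi_{W_0}\|_{L^p}=K^{-1/p}$, letting $K\to\infty$ gives $1/p+(w+1)/q\le1$. In particular, $q\ge2$.

Now let $f=\sum_k\varepsilon_k\chi_{W_k}$ with independent uniform random signs $\varepsilon_k$, so that $\|f\|_{L^p}=1$. As $q\ge2$, we have pointwise
\[
\mathbb E|Ef|^q\ge\big(\mathbb E|Ef|^2\big)^{q/2}=\Big(\sum_k|E\chi_{W_k}|^2\Big)^{q/2}\ge\sum_k|E\chi_{W_k}|^q.
\]
Integrating and using \eqref{aim}, we find $K^{w+2-q}\lesssim1$. Thus $q\ge w+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Renumbering the variables does not affect \eqref{aim}. So the estimate in the range \eqref{range} follows from Lemma \ref{monomial} and Theorem \ref{uniform}.

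For sharpness, renumber instead so that $w_1=w$, and let $a_i$ be the exponent of $\xi_1$ in $\tilde Q_i$. Then $\sum_ia_i=w$. In Case (1), $\xi_1^{a_i}$ divides $Q_i=\tilde Q_i$ for all $i$. In Case (2) the same is true for $i<n$, and the extra hypothesis gives $a_n=0$. In both cases Lemma \ref{necessary} applies.
\end{proof}

\section{Final remarks and further applications}\label{sec5}

Theorem \ref{uniform} does not require any component to be a monomial. As a result, it also gives the estimates of \cite[Theorem 5.3]{CMP}, which were proved there by separate arguments.

\begin{theorem}\label{more}
{\rm(1)} Let $n/2\le s<n$ and $2\le\lambda\le s+1$. For $s<j\le n$, let $P_j$ be any quadratic form in $\xi_1,\dots,\xi_{j-1}$. On $\R^n$, let
\[
\bQ(\xi)=(\xi_1^2,\xi_1\xi_2,\dots,\xi_1\xi_s,\ \xi_\lambda\xi_{s+1}+P_{s+1},\dots,\xi_\lambda\xi_n+P_n).
\]
Then \eqref{aim} holds in the range \eqref{range} with $w=s+1$.

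{\rm(2)} Let $n\ge2$ and $k\ge1$. On $\R^{n+k}$, let
\[
\bQ(\xi)=(\xi_1^2,\xi_1\xi_2,\dots,\xi_1\xi_{n-1},\ \xi_1\xi_n\pm\xi_{n+1}^2\pm\dots\pm\xi_{n+k}^2).
\]
Then \eqref{aim} holds in the range \eqref{range} with $w=n$.
\end{theorem}

\begin{proof}
In (1) the matrix $\nabla\bQ$ is lower triangular, and its diagonal gives
\[
|\Delta_{\bQ}(u)|\ge|u_1|^s|u_\lambda|^{n-s}|u_1\cdots u_n|.
\]
Since $\lambda\neq1$ and $n-s\le s$, we have $\bQ\in\cC_{s+1}$.

In (2), interchange $\xi_n$ and $\xi_{n+1}$. The first $n$ columns of $\nabla\bQ$ then form a lower triangular matrix, and $|\Delta_{\bQ}(u)|=4|u_1|^{n-1}|u_n|\,|u_1\cdots u_n|$. Hence $\bQ\in\cC_n$.

In both cases, apply Theorem \ref{uniform}.
\end{proof}

\begin{remark}
In \cite{CMP}, part {\rm(1)} requires $s\ge n/2+\theta/2$ or $s\ge n/2+\theta/4$, together with corresponding restrictions on the $P_j$. Here $\theta$ counts the variables other than $\xi_1,\xi_\lambda$ that occur in the $P_j$. The proof above shows that $s\ge n/2$ is always enough. Part {\rm(2)} includes the surface $(\xi_1^2,\xi_1\xi_2+\xi_3^2)$, which was handled in \cite{GO} by a nested induction.
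\end{remark}

The argument shares two limitations with that of \cite{CMP}. It does not reach the boundary of the range \eqref{range}. It also gives nothing when all $n\times n$ minors of $\nabla\bQ$ vanish identically, as happens for $(\xi_1\xi_2,\xi_2\xi_3,\xi_3\xi_4,\xi_4\xi_1)$.

\end{document}
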